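\documentclass[11pt, twoside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}

\newtheorem{theor}{Theorem}[section]
\newtheorem{lem}[theor]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theor]{Definition}
\newtheorem{rem}[theor]{Remark}
\newtheorem{assump}[theor]{Assumption}
\numberwithin{equation}{section}

\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcG}{\mathcal{G}}
\newcommand{\mcM}{\mathcal{M}}
\newcommand{\mbC}{\mathbf{C}}
\newcommand{\mbS}{\mathbf{S}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\uhr}{{\upharpoonright}}
\newcommand{\Ent}{\operatorname{Ent}}

\title[Random colourable structures over finite fields]
{Random $l$-colourable structures over finite fields\\
and the uniform probability measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Koponen proved zero-one laws, with the uniform probability measure, for
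$l$-colourable and for strongly $l$-colourable relational structures, and asked
whether they survive when the universe is a vector space over a finite field.
For strong colourings we show that the answer is negative over every finite field.
If the field has $q$ elements and $l=q+1$, then almost every strongly
$l$-colourable structure falls apart into layers along a chain of subspaces.
It follows that the colouring is almost never unique, that a first-order sentence
almost surely expresses that the dimension is even, that convergence fails along
every arithmetic progression of dimensions, and that the almost sure theory is
undecidable. Corresponding results hold for $l=(q^r-1)/(q-1)$ whenever $r\ge 60$
and some arity is at least $r$. The proofs rest on determining the maximum density
of rainbow subspaces, with stability. For ordinary colourings of binary structures
over the two-element field, we prove that Koponen's theorem does extend when $l=2$,
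and that for every $l\ge3$ the uniform measure and the dimension conditional
measure have different almost sure theories.

\smallskip\noindent
{\em Keywords:} finite model theory, zero-one law, colouring, pregeometry,
rainbow subspace.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Kolaitis, Pr\"omel and Rothschild \cite{KPR} showed that almost all $l$-colourable
graphs are uniquely $l$-colourable and that these graphs obey a zero-one law.
Koponen \cite[Theorems~9.2, 10.3 and 10.4]{Kop} extended this to finite relational
vocabularies, where there are two notions of colouring: a relationship may be
required to see at least two colours, or, in a {\em strong} colouring, to see no
colour twice. In both cases the colouring is almost always unique and first-order
definable, and a zero-one law holds. Moreover, the almost sure theory is the same
for the uniform measure as for the {\em dimension conditional measure}, under
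which the colours are drawn first and the relationships afterwards.

The framework of \cite{Kop} allows the universe to be a vector space over a finite
field. A relationship then sees all colours in its linear span. Whether the
zero-one laws remain true in this setting is posed as an open problem in
\cite[Remark~9.3(ii)]{Kop}. Ahlman and Koponen \cite{AK} proved that they do for
the dimension conditional measure, and left the uniform measure open
\cite[Remark~1.5]{AK}. We know of no later result on that case, which is the
subject of this article.

We now describe the results, which are stated precisely in Section~\ref{results}.
Let the field have $q$ elements. A two-dimensional subspace has $q+1$
one-dimensional subspaces, so $l=q+1$ is the first number of colours for which
strong colourings are of interest. We show that almost every strongly
$(q+1)$-colourable structure has a subspace $K$ of codimension $2$ such that the
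span of every relationship lies inside $K$ or meets $K$ trivially. The structure
induced on $K$ is again uniformly distributed, so the decomposition repeats itself
almost all the way down (Theorem~\ref{structure}). The large layers can code
arbitrary subsets of the small ones, and this destroys the zero-one law, the
convergence law, and decidability (Theorem~\ref{logic}). The same happens, with
steps of codimension $r$, when $l=(q^r-1)/(q-1)$, $r\ge60$ and some arity is at
least $r$. Thus over each field there are counterexamples for infinitely many $l$.

For ordinary colourings we treat binary vocabularies over the two-element field
(Theorem~\ref{weak}). With two colours, all conclusions of Koponen's theorem hold.
With more colours, an extension property that is almost surely true for the
dimension conditional measure is almost surely false for the uniform measure.
We do not obtain a classification of all parameters; the cases that remain are
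listed in Remark~\ref{open}.

The main step is an extremal result, Theorem~\ref{extremal}, which says that the
density of rainbow $r$-dimensional subspaces is maximised by an iterated blow-up.
Such constructions are familiar from the inducibility problem of Pippenger and
Golumbic \cite{PG}; see \cite{CMM} for rainbow cliques. When $q=r=2$ the extremal
value $2/5$ also follows from the theorem of Balogh et al.\ \cite{BHL} on rainbow
triangles, proved with flag algebras. Our proofs use Fourier analysis and entropy
and do not rely on these results. The idea of deriving non-convergence by
interpreting second-order logic on a small definable set is well known
\cite{KS,SS}. The way in which we define colours in Section~\ref{weak proof} comes
from \cite{Kop,AK}. Without an underlying vector space, a dependence on parity has
been found by Bodirsky and Jahel \cite{BJ} for the digraphs that map
homomorphically to a certain oriented graph.

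\section{Preliminaries}

\subsection{Colourable structures}
Throughout, $F$ is the field with $q$ elements, $V=F^n$ and $N=q^n$. Subspaces of
dimension $1$ and $2$ are called {\em points} and {\em lines}. A $j$-dimensional
space has $\theta_j=(q^j-1)/(q-1)$ points. The {\em density} of $A$ in $S$ is
$|A\cap S|/|S|$; by default $S=V$. Positive constants $c,C$ do not depend on $n$
and may change between occurrences.

Our vocabulary consists of $0$, $+$, the scalar multiplications, and a nonempty
finite set of relation symbols of arity at least $2$. Some of these may be declared
to be irreflexive and symmetric. A {\em potential relationship} is a relation
symbol together with a tuple of vectors of the right length (a set of the right
size, for a declared symbol). A {\em structure} on $V$ is given by a set of
potential relationships, its {\em relationships}. The number of potential
relationships that span a given $j$-dimensional subspace depends only on $j$ and
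is denoted by $w_j$. A subspace is {\em occupied} if it is the span of some
relationship. If an undeclared symbol has arity at least $j$, then $w_j>0$.
We also have $w_2>0$ for undirected graphs.

\begin{defin}
An {\em $l$-colouring of $V$} is a map $\gamma$ from the points of $V$ to
$\{1,\ldots,l\}$. A subspace is {\em monochromatic} if $\gamma$ is constant on its
points, and {\em rainbow} if $\gamma$ is injective on them. We call $\gamma$ an
{\em $l$-colouring of the structure} $\mcM$ if no occupied subspace is
monochromatic, and a {\em strong $l$-colouring of} $\mcM$ if every occupied
subspace is rainbow and has dimension at least $2$. The sets of $l$-colourable and
of strongly $l$-colourable structures on $F^n$ are denoted by $\mbC_n$ and
$\mbS_n$. Uniqueness of a colouring is meant up to permutation of the colours.
\end{defin}

These are the notions of \cite[Examples~7.22 and 7.23]{Kop}, with colours assigned
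to points as in \cite{AK}. In the strong case one may prefer to allow arbitrary
relationships of dimension at most $1$. This does not affect our results, because
those relationships would be independent of all others and our sentences never
refer to them.

\subsection{Probability measures}
`Almost all' and `almost surely' refer to the uniform measure on $\mbC_n$ or
$\mbS_n$, as $n\to\infty$, unless another measure is named. We need the dimension
conditional measure $\delta_n$ only for $\mbC_n$ and binary symbols. It is obtained
by choosing $\gamma$ uniformly, including each potential relationship with
non-monochromatic span independently with probability $1/2$, and forgetting
$\gamma$.

\subsection{Fourier coefficients}
Fix a nontrivial additive character $\psi$ of $F$. For a linear functional $\xi$
put $\chi_\xi(x)=\psi(\xi(x))$ and
$\widehat f(\xi)=\EE_x f(x)\overline{\chi_\xi(x)}$. Sets are identified with their
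indicator functions. A {\em cone} is a set closed under multiplication by nonzero
scalars. If $A$ is a cone, $\xi\ne0$, and $\alpha,\pi,\beta$ are the densities of
$A$ in $V$, in $\ker\xi$ and in $V-\ker\xi$, then
\begin{equation}\label{cone}
\widehat A(\xi)=(\pi-\beta)/q=\alpha-\beta .
\end{equation}
For cones $A_1,A_2,A_3$ and independent uniform vectors $x,y$,
\begin{equation}\label{triple}
\PP(x\in A_1,\ y\in A_2,\ x+y\in A_3)
=\sum_\xi\widehat A_1(\xi)\widehat A_2(\xi)\widehat A_3(\xi).
\end{equation}
We regard a colouring as a function on the nonzero vectors. In computations we also
give $0$ an arbitrary colour, so that the colour classes $A_1,\ldots,A_l$ partition
$V$ into cones. Their densities are denoted by $\alpha_1,\ldots,\alpha_l$.

\section{The uniform probability measure}\label{results}

\begin{assump}\label{ass}
When strong colourings are considered, we assume that $l=\theta_r$, where $r=2$ or
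$r\ge60$, and that $w_r>0$. The field is arbitrary.
\end{assump}

In particular, $l=q+1$ is covered for every vocabulary without declared symbols,
and for undirected graphs. Given a subspace $K$, call a subspace $U$ {\em mixed} if
$U\not\subseteq K$ and $U\cap K\ne0$. A structure {\em splits over} $K$ if no mixed
subspace is occupied.

\begin{theor}\label{structure}
Suppose that Assumption~\ref{ass} holds.
\begin{itemize}
\item[(i)] For some $c>0$ and all large $n$, all but a proportion $2^{-cN}$ of the
members of $\mbS_n$ split over a subspace of codimension $r$.
\item[(ii)] Let $d=d(n)\le n$ tend to infinity. For almost all $\mcM\in\mbS_n$
there is a chain $V=K_0\supset K_1\supset\cdots\supset K_h$, with $\dim K_i=n-ri$
and $\dim K_h<d\le\dim K_{h-1}$, such that $\mcM\uhr K_i$ splits over $K_{i+1}$ for
all $i<h$. Such an $\mcM$ has at least $(l!)^h$ strong $l$-colourings.
\end{itemize}
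In particular, almost no member of $\mbS_n$ is uniquely strongly $l$-colourable.
\end{theor}

\begin{theor}\label{logic}
Suppose that Assumption~\ref{ass} holds, and let $\mu_n(\varphi)$ be the proportion
of members of $\mbS_n$ that satisfy the first-order sentence $\varphi$.
\begin{itemize}
\item[(i)] There is $\varphi$ such that $\mu_n(\varphi)\to1$ along the multiples
of $r$ and $\mu_n(\varphi)\to0$ along the other integers.
\item[(ii)] There is $\varphi$ such that $\liminf\mu_n(\varphi)=0$ and
$\limsup\mu_n(\varphi)=1$ along every infinite arithmetic progression.
\item[(iii)] No decidable set of sentences contains every $\varphi$ with
$\mu_n(\varphi)\to1$ and no $\varphi$ with $\mu_n(\varphi)\to0$.
\end{itemize}
\end{theor}

\begin{theor}\label{weak}
Suppose that $q=2$ and that all relation symbols are binary.
\begin{itemize}
\item[(i)] Let $l=2$. Almost all members of $\mbC_n$ have a unique $2$-colouring,
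and one fixed formula almost surely defines the relation of having the same colour.
Every sentence has uniform probability tending to $0$ or to $1$, and the limit is
the same as for $\delta_n$.
\item[(ii)] Let $l\ge3$. There is a sentence whose $\delta_n$-probability tends to
$1$ and whose uniform probability in $\mbC_n$ tends to $0$.
\end{itemize}
\end{theor}

\begin{rem}\label{open}
Theorem~\ref{logic} shows that \cite[Theorem~9.2]{Kop} does not extend to any finite
field, since its part about strong colourings fails. We leave open which other
values of $l>q+1$ give a zero-one law for strong colourings. The restriction on $r$
is used only in Theorem~\ref{extremal}. For ordinary colourings,
Theorem~\ref{weak}(ii) does not exclude a zero-one law with a different almost sure
theory, and the zero-one law remains open outside the case of
Theorem~\ref{weak}(i). The extremal problem that arises there is to minimise the
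density of monochromatic subspaces. As far as we know it is unsolved even for lines
with $q=2$ and $l=3$; see \cite{RS}.
\end{rem}

\section{Counting rainbow subspaces}\label{rainbow}

\noindent
In this section $l=\theta_r$. For an $l$-colouring $\gamma$ of $V$, let
$\rho(\gamma)$ be the probability that $r$ independent uniform vectors span a
rainbow subspace of dimension $r$. Such a subspace has exactly one point of each
colour. Put
\[
a_r=\prod_{i=1}^r(1-q^{-i})>\frac14,\qquad \rho_r=\frac{a_r}{1-q^{-r^2}},
\qquad\text{so that}\quad \rho_2=\frac{q(q-1)}{q^2+1}.
\]
If $K$ has codimension $r$, then $V-K$ is divided into $l$ {\em fibres}, one over
each point of $V/K$. A colouring of $V-K$ is {\em standard} if its classes are the
fibres. Under a standard colouring, every subspace meeting $K$ trivially is rainbow
and no mixed subspace is rainbow, however $K$ is coloured.

Let $m_n$ be the maximum of $\rho$ over the colourings of $F^n$. Our $r$ random
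vectors span a complement of $K$ with probability $a_r$, and all lie in $K$ with
probability $q^{-r^2}$. Hence $m_n\ge a_r+q^{-r^2}m_{n-r}$, and so
$\liminf m_n\ge\rho_r$.

Below, $\gamma$ runs through a sequence of colourings of spaces whose dimensions
tend to infinity. We suppress the index and discard finitely many terms when
needed.

\begin{theor}\label{extremal}
Let $r=2$ or $r\ge60$. Then $m_n\to\rho_r$. If $\rho(\gamma)\to\rho_r$, then there
are subspaces $K$ of codimension $r$ such that $\rho(\gamma\uhr K)\to\rho_r$ and
$\gamma$ differs from a standard colouring of $V-K$ on $o(N)$ vectors.
\end{theor}

\begin{lem}\label{key}
Let $r=2$ or $r\ge60$, and suppose that $\liminf\rho(\gamma)\ge\rho_r$. Then there
are subspaces $K$ of codimension $r$ such that
\begin{itemize}
\item[(a)] $\rho(\gamma)\le a_r+q^{-r^2}\rho(\gamma\uhr K)$;
\item[(b)] if both $\rho(\gamma)$ and $\rho(\gamma\uhr K)$ tend to $\rho_r$, then
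$\gamma$ differs from a standard colouring of $V-K$ on $o(N)$ vectors.
\end{itemize}
\end{lem}

The theorem follows from the lemma. Applied to optimal colourings, (a) gives
$\limsup m_n\le a_r+q^{-r^2}\limsup m_n$, so $m_n\to\rho_r$. If
$\rho(\gamma)\to\rho_r$, then (a) now forces $\rho(\gamma\uhr K)\to\rho_r$, and (b)
applies. Note that under the hypothesis of (b), the difference between the two
sides of (a) tends to $0$.

\subsection{Proof of Lemma~\ref{key} for $r=2$}
Here $l=q+1$, and $\rho(\gamma)$ is the probability that the $q+1$ vectors $x$ and
$y+tx$ $(t\in F)$ have different colours, whatever the colour of $0$.

\medskip\noindent{\em Step 1: one colour class is close to a hyperplane.}
Suppose that $u\in\mathbb R^{q+1}$ has sum $0$ and largest entry $m$.
By Cauchy--Schwarz, $|u|^2\ge m^2(q+1)/q$. Expanding
$\sum_i(m-u_i)(u_i+m/q)^2\ge0$ therefore gives
\[
\sum_iu_i^3\le\Big(1-\frac2q\Big)m|u|^2+\frac{q+1}{q^2}m^3
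\le\Big(1-\frac1q\Big)m|u|^2.
\]
Also, the sum of $u_iu_ju_k$ over ordered triples of distinct indices equals
$2\sum_iu_i^3$.

Let $M$ be the maximum of $\widehat A_i(\xi)$ over all $i$ and all $\xi\ne0$. We
bound $\rho(\gamma)$ by the probability that $x,y,x+y$ have different colours, and
use \eqref{triple}. The frequency $0$ contributes at most $q(q-1)/(q+1)^2$, by
Maclaurin's inequality. For $\xi\ne0$ the vector $(\widehat A_i(\xi))_i$ has sum
$0$, and by Parseval's identity the squared lengths of these vectors add up to
$1-\sum\alpha_i^2\le q/(q+1)$. Thus
\[
\rho(\gamma)\le\frac{q(q-1)}{(q+1)^2}+2M\,\frac{q-1}{q+1},
\qquad\text{whence}\qquad M\ge\frac{q^2}{(q+1)(q^2+1)}-o(1).
\]
Let the class $A$ and the functional $\xi$ attain $M$. Put $H=\ker\xi$ and
$Y=\xi^{-1}(1)$. Let $p$ be the density of $V-A$ in $H$, and $\beta$ the density of
$A$ in $Y$ (equivalently, in $V-H$). By \eqref{cone},
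\[
p+\beta=1-qM\le\frac{q^2+q+1}{q^3+q^2+q+1}+o(1).
\]
The fraction is less than $1/q$, and is $7/15$ for $q=2$. Recolour $0$ if necessary
so that $0\notin A$; this changes $p$ by $o(1)$. We may then assume that
\begin{equation}\label{z}
p+\beta\le z\quad\text{for a constant }z<1/q,\quad\text{with }z=0.47\text{ if }q=2.
\end{equation}

\noindent{\em Step 2: the subspace $K$.}
For a nonzero functional $\eta$ on $H$, let $e(\eta)$ be the density of $V-A$ in
$H-\ker\eta$. If $f$ is the indicator function of $A\cap H$ on $H$, then
$\widehat f(0)=1-p$ and, by \eqref{cone}, $\widehat f(\eta)=e(\eta)-p$. Choose
$\eta_0$ minimising $e(\eta)$, and put $K=\ker\eta_0$ and $e=e(\eta_0)$.

Let $\sigma$ be the probability that $x,y$ span a rainbow line when $x\in H$ and
$y\in Y$ are uniform. Let $\tau$ be the corresponding probability for $x\in K$ and
$y\in\eta_0^{-1}(1)$. Condition a random pair on its two $\xi$-values and, unless
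both vanish, change basis to make them $(0,1)$. This gives
$\rho(\gamma)=q^{-2}\rho(\gamma\uhr H)+(1-q^{-2})\sigma$. Doing the same in $H$,
\begin{equation}\label{peel}
\rho(\gamma)=q^{-4}\rho(\gamma\uhr K)+(1-q^{-2})(\sigma+\tau/q^2).
\end{equation}
So (a) will follow once we prove that, for a constant $c>0$,
\begin{equation}\label{goal}
\sigma+\tau/q^2\le1-1/q-c(\beta+e).
\end{equation}

Let $\sigma'$ be the part of $\sigma$ coming from $x\in A$. If $x\notin A$ and the
line is rainbow, then some $y+tx$ lies in $A$. As $x$ and $y+tx$ are independent,
\begin{equation}\label{cross}
\sigma\le\sigma'+qp\beta .
\end{equation}
In the event counted by $\sigma'$, the independent uniform elements $y$ and $y+x$
of $Y$ lie outside $A$ and have different colours. Hence
\begin{equation}\label{first}
\sigma'\le(1-1/q)(1-\beta)^2.
\end{equation}
For a second bound, give $A\cap Y$ one of the other $q$ colours and translate $Y$
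onto $H$. Let $g_1,\ldots,g_q$ be the indicators of the resulting classes and put
$\omega(\eta)=\sum_i|\widehat g_i(\eta)|^2$. Then $\sum_\eta\omega(\eta)=1$ and
$\omega(0)\ge1/q$. For fixed $x$, the probability that $y$ and $y+x$ now have
different colours is $\sum_{\eta\ne0}\omega(\eta)(1-\chi_\eta(x))$. Multiplying by
$f(x)$ and averaging,
\begin{equation}\label{second}
\sigma'\le\sum_{\eta\ne0}\omega(\eta)(1-e(\eta))\le(1-1/q)(1-e).
\end{equation}

\noindent{\em Step 3: proof of \eqref{goal} for $q\ge3$.}
Write $\sigma'=(1-1/q)(1-\Delta)$. By \eqref{first} and \eqref{second},
$\Delta\ge2\beta-\beta^2\ge\beta$ and $\Delta\ge e$. By \eqref{z},
$p\beta\le\beta(z-\beta)\le z\Delta/2$. In the event counted by $\tau$, at least
$q-1$ of the $q$ vectors $y+tx$ lie outside $A$, so $\tau\le qe/(q-1)$ by Markov's
inequality. Together with \eqref{cross} this yields
\[
\sigma+\frac\tau{q^2}
\le1-\frac1q-\Delta\Big(1-\frac1q-\frac1{q(q-1)}-\frac{qz}2\Big)
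\le1-\frac1q-\frac{1-qz}2\,\Delta,
\]
which implies \eqref{goal}.

\medskip\noindent{\em Step 4: proof of \eqref{goal} for $q=2$.}
Put $v=\frac12-p$, so that $v\ge\beta+0.03$. Since
$\sum_\eta\widehat f(\eta)=f(0)=0$, we have $p-e\ge0$. Let $\lambda$ be the largest
of $0$ and the numbers $p-e(\eta)$ with $\eta\ne0,\eta_0$. Then $\lambda\le p-e$.
For such $\eta$ the sets $H-K$ and $H-\ker\eta$ cover three quarters of $H$, so
$p\le\frac14+\frac12(e+e(\eta))$. It follows that $\lambda+p-e\le\frac12$, and
therefore
\begin{equation}\label{lambda}
\lambda\le\min(1/4,\ v+e).
\end{equation}

Return to the original colouring of $Y$, translated onto $H$. Let $b$ be the
indicator of $A$ there, and let $g$ be $0$ on $A$ and $\pm1$ on the other two
classes. Then
\[
2\sigma'=\EE\, f(x)(1-b(y))(1-b(y+x))-\sum_\eta\widehat f(\eta)\widehat g(\eta)^2.
\]
The expectation is at most $(1-p)(1-2\beta)+\beta^2=(1-p)(1-\beta)^2+p\beta^2$.
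We have $\sum_\eta\widehat g(\eta)^2=1-\beta$ and
$\widehat g(\eta_0)^2\le(1-\beta)^2$. As $0\le\lambda\le p-e$, the remaining term is
at most $(p-e)(1-\beta)^2+\lambda\beta(1-\beta)$. Hence
\[
2\sigma'\le(1-e)(1-\beta)^2+p\beta^2+\lambda\beta.
\]
The density of $V-A$ in $K$ is $2p-e$. In the event counted by $\tau$, two of the
pairwise independent vectors $x,y,y+x$ lie outside $A$. So
$\tau\le2e(2p-e)+e^2\le4pe$. Adding these bounds and using \eqref{cross},
\[
\sigma+\frac\tau4-\frac12
\le-\beta\Big(2v-\frac{3\beta}4-\frac\lambda2\Big)-e(v-\beta).
\]
If $\beta\ge0.055$, then $\lambda\le\frac14$ shows that the right-hand side is at
most $-0.003\beta-0.03e$. If $\beta<0.055$, then $\lambda\le v+e$ shows that it is
at most
\[
-\beta\Big(\frac{3v}2-\frac{3\beta}4\Big)-e\Big(v-\frac{3\beta}2\Big)
\le-0.04\beta-0.002e.
\]
This proves \eqref{goal}, and hence (a), for all $q$.

\medskip\noindent{\em Step 5: proof of {\rm(b)}.}
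By \eqref{peel}--\eqref{cross} and the bounds on $\tau$, we have $\beta,e\to0$ and
$\sigma'\to1-1/q$. By \eqref{second}, $\omega(0)\to1/q$ and
$\sum_{\eta\ne0}\omega(\eta)e(\eta)\to0$.

Suppose that $\eta$ does not vanish on $K$. A random pair in $K$ spans a rainbow
line not contained in $\ker\eta$ with probability at least
$\rho(\gamma\uhr K)-q^{-2}\ge\frac25-\frac14-o(1)$. Such a line has $q\ge2$ points
outside $\ker\eta$, so it has a point outside $A\cup\ker\eta$. Consequently
$e(\eta)$ is bounded away from $0$, uniformly in $\eta$. The sum of $\omega(\eta)$
over these $\eta$ therefore tends to $0$.

By Parseval's identity, each $g_i$ is thus within $o(1)$ in $L^2$ of its average on
cosets of $K$. So each of the $q$ cosets of $K$ in $Y$ is monochromatic apart from
$o(N)$ vectors. Their colours differ from each other because $\omega(0)\to1/q$, and
they differ from the colour of $A$. The remaining fibre $H-K$ lies in $A$ apart from
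$o(N)$ vectors, because $e\to0$. As the colour classes are cones and $\beta\to0$,
(b) follows. \qed

\subsection{Proof of Lemma~\ref{key} for $r\ge60$}
Since $\rho_r>a_r$, we may assume that $\rho(\gamma)\ge a_r$. Put
$\delta=\sqrt{rq^{-r}}$. Distances between distributions are in total variation.
For a subspace $W$, let $B_W$ be the union of the classes of the colours that occur
on the points of $W$.

\medskip\noindent{\em Step 1: an entropy bound.}
Let $(x_1,\ldots,x_r)$ be uniform among the ordered bases of rainbow
$r$-dimensional subspaces. Its distribution is invariant under change of basis by
$\mathrm{GL}_r(F)$, and each $\gamma(x_j)$ is uniform. Given $x_1,\ldots,x_{j-1}$,
there are $\theta_{j-1}$ colours that $x_j$ cannot have. So, with natural
logarithms, the conditional entropies satisfy
\[
\Ent(x_j\mid x_1,\ldots,x_{j-1})
\le\log(l-\theta_{j-1})+\frac1l\sum_i\log|A_i|
\le\log(l-\theta_{j-1})+\log\frac Nl .
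\]
Summed over $j$, the left-hand side is $\log(\rho(\gamma)N^r)$ and the right-hand
side is $\log(a_r(1-q^{-r})^{-r}N^r)$. The total loss is therefore at most
$2rq^{-r}$.

Let $W=\langle x_1,\ldots,x_{r-1}\rangle$. For $j=r$ the loss is a sum of three
relative entropies: one for the colour of $x_r$, one for its position in its class,
and one for the class sizes. Pinsker's inequality \cite{CT} says that relative
entropy $D$ implies distance at most $\sqrt{D/2}$. It gives the following.
\begin{itemize}
\item[(1)] Replacing $\gamma(x_r)$ by a uniform colour not occurring in $W$ changes
the distribution of $(x_1,\ldots,x_{r-1},\gamma(x_r))$ by at most $\delta$.
\item[(2)] Replacing $x_r$ by a uniform element of its colour class changes the
distribution of $(x_1,\ldots,x_r)$ by at most $\delta$. By symmetry this also holds
for $x_1$.
\item[(3)] The distribution $\nu$ of a uniform element of a uniformly chosen colour
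class is within $\delta$ of the uniform distribution on $V$.
\end{itemize}

\noindent{\em Step 2: $B_W$ is close to a hyperplane.}
Let $x$ be a new uniform element of the class of $x_1$. By (2), the distribution of
$(x_1,x,x_2,\ldots,x_r)$ is within $\delta$ of one that is symmetric in the first
two entries. So it is within $2\delta$ of the distribution of
$(x,x_1,x_2,\ldots,x_r)$. The latter is invariant under adding the second entry to
the last. It follows that $x_1,\ldots,x_{r-1},x_r+x$ is a basis of a rainbow
subspace with probability at least $1-4\delta$. In particular,
$\PP(x_r+x\in B_W)\le4\delta$.

Given $W$ and $x_r$, the vector $x_1$ is uniform in $W-\{0\}$, so $x$ has
distribution $\nu(\,\cdot\mid B_W)$. By (1) and (2), at a cost of $2\delta$ we may
replace $x_r$ by a vector that, given $W$, has distribution
$\nu(\,\cdot\mid V-B_W)$. Using (3) twice, we obtain for independent uniform
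$y,y'\in V$ that
\[
\PP(y\in B_W,\ y'\notin B_W,\ y+y'\in B_W)\le8\delta,
\]
where $W$ is still random.

Fix $W$. Let $b$ be the density of $B_W$, choose a hyperplane $H_W$ minimising the
density of $B_W$ in $V-H_W$, and call this minimum $\beta$. By (3),
$|b-1/q|\le2\delta$, so $b(1-b)\ge1/(4q)$. By \eqref{cone} and \eqref{triple}, the
last probability conditioned on $W$ equals
\[
b^2-\sum_\xi\widehat{B_W}(\xi)^3\ge b^2-b^3-(b-\beta)b(1-b)=\beta b(1-b).
\]
Hence $\EE\beta\le32q\delta$. The density of $B_W\triangle H_W$ is at most
$2\beta+|b-1/q|$, so its expectation is at most $65q\delta$.

\medskip\noindent{\em Step 3: the subspace $K$.}
Let $z_1,\ldots,z_r$ be the coordinates on $U=\langle x_1,\ldots,x_r\rangle$. Let
$\mathcal W$ consist of the hyperplanes $sz_i+tz_j=0$ of $U$, where $i<j$ and
$(s,t)\ne(0,0)$. There are at most $qr^2$ of them, each distributed like $W$. So we
can fix a basis for which $E=\bigcup_{W\in\mathcal W}(B_W\triangle H_W)$ has density
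at most
\[
65q^2r^2\delta=65r^{5/2}q^{2-r/2}\le q^{-5}.
\]
The last inequality holds because $65r^{5/2}\le2^{r/2-7}$ for $r\ge60$.

For fixed $i<j$, the corresponding $q+1$ members of $\mathcal W$ cover $U$, so their
sets $B_W$ cover $V$. Their hyperplanes $H_W$, say $H_0,\ldots,H_q$, then cover
$V-E$. For $k\ge1$ the set $H_k-H_0$ is empty or has density $(q-1)/q^2$, while
$V-H_0$ has $q$ times that density. If one of these $q$ sets were empty, or if two
of them met, then a set of density at least $q^{-3}$ would be uncovered. Hence
$H_0,\ldots,H_q$ are distinct and contain a common subspace of codimension $2$.

Let $K$ be the intersection of the $H_W$ over the $r$ coordinate hyperplanes $W$.
By the preceding paragraph, $K\subseteq H_W$ for every $W\in\mathcal W$. For
$y\notin E$, the point of $U$ with colour $\gamma(y)$ lies in $W$ if and only if
$y\in H_W$. A point of $U$ is determined by the members of $\mathcal W$ containing
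it. So outside $E$ the colour of $y$ depends only on $\langle y\rangle+K$.

If $K$ had codimension less than $r$, then at most $\theta_{r-1}+1$ colours would
occur outside $E$. By (3) these have total density less than $3/4$, which is
impossible. So $K$ has codimension $r$. Choose a most frequent colour in each fibre,
and call a vector of that fibre {\em deviant} if it has another colour. The density
$e$ of the deviant vectors is at most $q^{-5}$.

\medskip\noindent{\em Step 4: comparing losses and gains.}
Let $\varepsilon$ be the probability that a uniform complement of $K$ is not
rainbow, and let $P_{ij}$ be the density of colour $j$ in fibre $i$. A uniform
complement meets two given fibres in independent uniform points. Hence
$\varepsilon\ge\sum_jP_{ij}P_{i'j}$ whenever $i\ne i'$. Summing over these pairs,
\[
l^2\varepsilon\ge\sum_j\Big(\sum_iP_{ij}\Big)^2-\sum_{i,j}P_{ij}^2
\ge l-\sum_i\max_jP_{ij}\ge le.
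\]

Now suppose that independent uniform vectors $y_1,\ldots,y_r$ span a mixed rainbow
subspace of dimension $r$. At least half of this subspace lies outside $K$. It meets
each fibre in no point or in at least two points, at most one of which is not
deviant. So $\sum_it_iy_i$ is deviant for at least $q^r/4$ vectors $t\in F^r$. From
these we can form at least $(q^r/8)^{r-2}$ linearly independent $(r-2)$-tuples,
because $q^{r-3}\le q^r/8$. A fixed linearly independent $(r-2)$-tuple gives only
deviant vectors with probability $e^{r-2}$. By Markov's inequality, the event under
consideration has probability at most
\[
(8e)^{r-2}\le8e\,q^{-2(r-3)}\le\frac e{8l}\le\frac\varepsilon8 .
\]
Since $a_r>1/4$, we conclude that
\[
\rho(\gamma)\le a_r(1-\varepsilon)+q^{-r^2}\rho(\gamma\uhr K)+\varepsilon/8
\le a_r+q^{-r^2}\rho(\gamma\uhr K)-\varepsilon/8 .
\]
This proves (a). Under the hypothesis of (b) we get $\varepsilon\to0$. Then
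$e\to0$, and the most frequent colours of different fibres are eventually different,
since $\varepsilon\ge P_{ij}P_{i'j}$. This proves (b). \qed

\section{Proof of Theorem~\ref{structure}}\label{structure proof}

\noindent
Write $w=w_r$. For $K$ of codimension $r$, let $\mbS(K)$ be the set of members of
$\mbS_n$ that split over $K$. Call a potential relationship {\em transversal} if its
span has dimension at least $2$ and meets $K$ trivially, and let $t_n$ be the number
of these. A standard colouring of $V-K$ shows that any set of transversal
relationships can be combined with any strongly $l$-colourable structure on $K$.
Hence
\begin{equation}\label{product}
|\mbS(K)|=2^{t_n}|\mbS_{n-r}|\le|\mbS_n|.
\end{equation}
In a uniform member of $\mbS(K)$, the transversal relationships occur independently
with probability $1/2$, and the structure on $K$ is uniform and independent of them.

\subsection{Proof of the first part}
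A colouring $\gamma$ is a strong colouring of
\[
2^{\,w\rho(\gamma)N^r/|\mathrm{GL}_r(F)|+O(N^{r-1})}
\]
structures, and there are at most $l^N$ colourings. So for each fixed $\eta>0$, the
proportion of members of $\mbS_n$ having a strong colouring with
$\rho(\gamma)<\rho_r-\eta$ is at most $2^{-cN^r}$ for large $n$.

Let $\varepsilon>0$ be a small constant. By Theorem~\ref{extremal} we can choose
$\eta$ so that, for large $n$, every $\gamma$ with $\rho(\gamma)\ge\rho_r-\eta$ has
the following description. There is $K$ of codimension $r$ with
$\rho(\gamma\uhr K)\ge\rho_r-0.01$, and $\gamma$ differs from a standard colouring
of $V-K$ on a set $X$ of exactly $s\le\varepsilon N$ points. If $s=0$, then every
structure strongly coloured by $\gamma$ splits over $K$.

Let $s\ge1$. There are at most $N^r\,l!\,(lN)^s$ choices of $K$, the standard
colouring, $X$ and the colours on $X$. Fix one. We count the structures that have a
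strong colouring with this description. There are at most $|\mbS_{n-r}|$ choices for
the structure on $K$.

Each point outside $K$ lies in $|K|^{r-1}$ complements of $K$. So at least
$s|K|^{r-1}-s^2N^{r-2}$ complements contain exactly one point of $X$. Such a
complement has a repeated colour and cannot be occupied. The number of choices for
the transversal relationships is therefore at most
\begin{equation}\label{loss}
2^{\,t_n-ws|K|^{r-1}+ws^2N^{r-2}}.
\end{equation}

Every mixed rainbow subspace contains a point of $X$. The subspaces of dimension
less than $r$ that contain a point of $X$, and those of dimension $r$ that contain
two, carry $O(s^2N^{r-2})$ potential relationships in all. A mixed rainbow subspace
of dimension $r$ that meets $K$ in dimension $j$ meets $\theta_{r-j}$ fibres, each
in $q^j$ points. It thus contains at least $\theta_{r-j}(q^j-1)$ points of $X$. This
number is at least $2$ unless $q=r=2$.

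Suppose that $q=r=2$. It remains to consider the lines $\langle y,x\rangle$ with
$y\in X$, $0\ne x\in K$ and $y+x\notin X$. If such a line is rainbow, then the
colour of $x$ is determined by $y$. A colour class of density $\kappa$ in $K$ gives
$0.39\le\rho(\gamma\uhr K)\le\frac32(1-\kappa)^2$, because $\rho(\gamma\uhr K)$ is
at most six times the product of the other two densities. So $\kappa<0.495$. Thus,
of the at most $|K|$ lines in question through $y$, at most $0.495|K|$ are occupied.
Under a uniform choice of relationships, lines are occupied independently with
probability $1-2^{-w}\ge1/2$. By the Chernoff bound there are at most $2^{w|K|-cN}$
choices on these lines for each $y\in X$. The term $w|K|$ is cancelled by
\eqref{loss}.

In all cases the count is at most
\[
|\mbS_{n-r}|\,2^{\,t_n-csN^{r-1}+Cs^2N^{r-2}},
\]
where $c$ and $C$ do not depend on $\varepsilon$. Take $\varepsilon\le c/(2C)$. By
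\eqref{product}, all choices with $s\ge1$ together account for a proportion at most
\[
\sum_{s\ge1}N^r\,l!\,(lN)^s\,2^{-csN/2}\le2^{-cN/4}
\]
of $\mbS_n$, for large $n$. This proves (i).

\subsection{Proof of the second part}
Call two nonzero vectors {\em adjacent} if they lie in a common occupied subspace of
dimension $r$. If $\mcM\in\mbS(K)$, then no vector of $K$ is adjacent to a vector
outside $K$. We say that $\mcM\in\mbS(K)$ is {\em $K$-regular} if any two vectors
outside $K$, equal or not, have a common neighbour. Then $V-K$ is a connected
component containing more than half of $V$. So a structure is $K$-regular for at
most one $K$.

Let $x,y\notin K$. Since $l\ge3$, there is a coset $z_0+K$ in a fibre containing
neither $x$ nor $y$. For each $z\in z_0+K$, choose a complement of $K$ containing
$x,z$ and one containing $y,z$. A complement meets $z_0+K$ only once, so different
$z$ use different complements. In a uniform member of $\mbS(K)$, the probability
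that $x$ and $y$ have no common neighbour is therefore at most $(3/4)^{|K|}$.
Summing over $x,y,K$ and using (i), we find that all but a proportion $2^{-cN}$ of
$\mbS_n$ are $K$-regular for some $K$.

Within $\mbS(K)$, regularity depends only on the transversal relationships. So,
conditioned on $K$-regularity, $\mcM\uhr K$ is a uniform strongly $l$-colourable
structure on $K$, and we can iterate. With probability at least
$1-\sum_{m\ge d}2^{-cq^m}=1-o(1)$ we obtain a chain as in (ii) for which
\begin{equation}\label{chain}
\mcM\uhr K_i\text{ is $K_{i+1}$-regular for every }i<h.
\end{equation}
A strong colouring of $\mcM\uhr K_h$ can be combined with any standard colourings of
the $h$ layers $K_i-K_{i+1}$. This gives $(l!)^h$ strong colourings of $\mcM$. \qed

\section{Proof of Theorem~\ref{logic}}

\begin{lem}\label{interpret}
There are a constant $C$ and a computable map $\chi\mapsto\chi^*$, from sentences
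about undirected graphs to sentences in our vocabulary, with the following property.
For almost all $\mcM\in\mbS_n$ there is an integer $d(\mcM)$ such that
\[
d(\mcM)\equiv n\pmod r,\qquad|d(\mcM)-\log_qn|\le C,
\]
and, for every $\chi$, $\mcM\models\chi^*$ if and only if some graph with $d(\mcM)$
vertices satisfies $\chi$.
\end{lem}

\begin{proof}
Let $w=w_r$ and $d=\lfloor\log_q(n/2w)\rfloor-r$. Almost surely there is a chain
satisfying \eqref{chain}. For large $n$ it has $h\ge2$ and
$q^d\le|K_{h-1}|\le n/2w$.

Let $D(x)$ be the set of vectors that have a common neighbour with $x$, and let
$K(x)=\{y+z:y,z\in D(x)\}$. These sets are uniformly first-order definable. If
$x\in K_i-K_{i+1}$ with $i<h$, then $D(x)=K_i-K_{i+1}$. This is more than half of
$K_i$, so $K(x)=K_i$. If $x\in K_h$, then $K(x)\subseteq K_h$.

For a set $U\subseteq V$, say that a tuple $(b_1,\ldots,b_r)$ {\em codes} the subset
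\[
\{u\in U:\ \langle b_1+u,b_2,\ldots,b_r\rangle
\text{ is $r$-dimensional and occupied}\}.
\]
Call $U$ {\em small} if all its subsets are coded. For a definable $U$ this is a
first-order condition: it says that the empty set is coded and that the coded sets
are closed under adding one element of $U$. If $U$ is small, then $2^{|U|}\le N^r$,
so $|U|\le rn\log_2q$.

We claim that almost surely every subspace $U\subseteq K_1$ with $|U|\le n/2w$ is
small. Fix $K$ of codimension $r$, such a subspace $U\subseteq K$, a subset
$S\subseteq U$, and vectors $b_1,\ldots,b_r$ that are independent modulo $K$. The
spaces
\[
\langle b_1+u,\ b_2+k,\ b_3,\ldots,b_r\rangle\qquad(u\in U,\ k\in K)
\]
are distinct complements of $K$. So in a uniform member of $\mbS(K)$, the tuples
$(b_1,b_2+k,b_3,\ldots,b_r)$ code $S$ independently, each with probability at least
$2^{-w|U|}\ge N^{-1/2}$. The probability that none of them does is at most
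$\exp(-q^{-r}N^{1/2})$. There are only $q^{O(n^2)}$ choices of $K,U,S$, so the claim
follows from \eqref{product}.

Let $K^*$ be the union of the small sets of the form $K(x)$. It is definable without
parameters. Since $K_{h-1}$ is small, $K^*$ is the largest small space among
$K_0,\ldots,K_{h-1}$. Thus $d(\mcM)=\dim K^*$ satisfies the stated congruence and
estimate.

By quantifying over codes we can quantify over all subsets of $K^*$. So we can say
that $B\subseteq K^*$ is a basis, that is, a minimal set contained in no proper
subspace of $K^*$. The sums $b+b'$ of the unordered pairs of distinct basis vectors
are all different. Hence every graph on $B$ has the edge relation
`$b\ne b'$ and $b+b'\in S$' for some $S\subseteq K^*$. Let $\chi^*$ say that there
are a basis $B$ and a subset $S$ of $K^*$ for which this graph satisfies $\chi$.
\end{proof}

We can now prove the three parts of the theorem.

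(i) Take $\chi^*$, where $\chi$ says that the graph is a disjoint union of
$r$-cliques.

(ii) Fix an integer $m\ge C+1$. Let $\chi$ say that the graph is a disjoint union of
$4m$-cliques and fewer than $2m$ isolated vertices. Then $\mu_n(\chi^*)\to1$ along
those $n$ for which $\log_qn$ is within $1/2$ of a number $(4k+1)m$, with $k$ an
integer. Similarly, $\mu_n(\chi^*)\to0$ along those $n$ for which $\log_qn$ is
within $1/2$ of a number $(4k+3)m$. Both sets contain arbitrarily long intervals, so
both meet every infinite arithmetic progression infinitely often.

(iii) Given $\chi$, let $\chi_1$ say that some vertex has a nonempty neighbourhood
which induces a model of $\chi$. If $\chi$ has a nonempty finite model, then
$\chi_1$ has models of all large sizes, and $\mu_n(\chi_1^*)\to1$. Otherwise
$\mu_n(\chi_1^*)\to0$. A decidable separating set would therefore decide whether a
sentence holds in some finite graph. This is impossible by Trakhtenbrot's theorem
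\cite{EF}. \qed

\section{Proof of Theorem~\ref{weak}}\label{weak proof}

\noindent
In this section $q=2$, all relation symbols are binary, and $w=w_2$. Points are
identified with nonzero vectors. A {\em coloured structure} is a pair
$(\mcM,\gamma)$ where $\gamma$ is an $l$-colouring of $\mcM$.

\subsection{Extension properties and definability of colours}
A coloured structure has the {\em $k$-extension property} if, for every subspace
$U$, every coloured structure of dimension at most $k$ that extends the one induced
on $U$ embeds into it over $U$. It suffices to check extensions by one dimension. In
the process defining $\delta_n$, given the coloured structure on $U$, the cosets
$y+U\ne U$ realise a prescribed extension independently, each with probability
bounded away from $0$. So the property fails with probability at most $2^{-cN}$,
where $c$ depends on $k$. By the usual back-and-forth argument, any two coloured
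structures with this property satisfy the same sentences of quantifier rank at
most $k$.

In large dimension every $l$-colouring has a monochromatic line, by Ramsey's theorem
applied to the sums of pairs of basis vectors. So the structure with all potential
relationships that span lines is not $l$-colourable. Delete its relationships one at
a time until it becomes $l$-colourable. Call the result $\mcG$, and let $L$ be the
line spanned by the relationship deleted last. Every $l$-colouring of $\mcG$ makes
$L$ monochromatic. Let $\zeta(a,b)$ say that for some $y$, both $\langle a,y\rangle$
and $\langle b,y\rangle$ are images of $L$ under embeddings of $\mcG$. From now on,
$k\ge\dim\mcG+2$.

\begin{lem}\label{rigid}
Suppose that $(\mcM,\gamma)$ has the $k$-extension property. Then $\zeta$ defines
the relation $\gamma(a)=\gamma(b)$ on the points. Moreover, let $X$ contain at most
one point, and let $\gamma'$ be an $l$-colouring of $V$ in which no occupied line
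disjoint from $X$ is monochromatic. Then $\gamma'$ agrees with $\gamma$ outside $X$,
up to permutation of the colours.
\end{lem}

\begin{proof}
By the choice of $\mcG$, $\zeta(a,b)$ implies $\gamma(a)=\gamma(b)$. Conversely, let
$a,b\notin X$ have the same colour. The extension property gives
$y\notin\langle a,b,X\rangle$ such that $y$, $a+y$ and $b+y$ have that colour too.
Put $U=\langle a,b,y,X\rangle$.

Colour $\mcG$ so that $L$ gets the colour of $a$. Amalgamate it with the coloured
structure on $U$ by identifying $L$ with $\langle a,y\rangle$; both lines are
unoccupied. Add no further relationships and colour the new points arbitrarily. The
extension property now gives a copy of $\mcG$ that meets $U$ exactly in
$\langle a,y\rangle$, and so avoids $X$. The same holds for $b$. Hence $\zeta(a,b)$
holds and $\gamma'(a)=\gamma'(y)=\gamma'(b)$.

Finally, for colours $i\ne j$ there is an occupied line disjoint from $X$ with
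$\gamma$-colours $i,i,j$. So $\gamma'$ does not merge two classes.
\end{proof}

Let $\varphi_k$ say that $\zeta$ is an equivalence relation on the points with $l$
classes, and that these classes form a colouring with the $k$-extension property.
By the lemma, $\mcM\models\varphi_k$ if and only if $\mcM$ has a colouring with that
property, and in this case its colouring is unique. In particular,
$\delta_n(\varphi_k)\to1$.

\subsection{Proof of the first part}
Let $l=2$, and let the colour classes have $a$ and $b$ points. A line that is not
monochromatic contains exactly two pairs of differently coloured points. So there
are $ab/2$ such lines; this is a case of a known identity \cite{CCS}. The colouring
therefore belongs to $2^{wab/2}$ coloured structures. This number is largest for the
most balanced colourings, which form a proportion at least $1/N$ of all colourings.
Hence the uniform probability of a coloured structure is at most $N$ times its
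probability in the process defining $\delta_n$. So all but a proportion $N2^{-cN}$
of the coloured structures have the $k$-extension property.

Every member of $\mbC_n$ has at least two colourings, and a model of $\varphi_k$ has
exactly two. It follows that almost all members of $\mbC_n$ satisfy $\varphi_k$.
This gives uniqueness and definability. Since $\varphi_k$ decides all sentences of
quantifier rank at most $k$, and is almost surely true for both measures, (i) is
proved.

\subsection{Proof of the second part}
Let $l\ge3$ and $\kappa=l^{-2}-4^{1-l}>0$. We show that for large $k$ almost no
member of $\mbC_n$ satisfies $\varphi_k$.

Let $m(\gamma)$ be the probability that $x,y,x+y$ have the same colour. The number
of lines that are not monochromatic is $(1-m(\gamma))N^2/6+O(N)$. Take subspaces
$V=V_0\supset\cdots\supset V_{l-2}$, each of index $2$ in the previous one. Give
colour $i$ to $V_{i-1}-V_i$, and divide $V_{l-2}$ evenly between the last two
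colours. This colouring has $m(\gamma)=4^{1-l}+o(1)$; for $l=3$ that value appears
in \cite{RS}. Counting as at the start of the proof of Theorem~\ref{structure}(i),
we see that almost all members of $\mbC_n$ have only colourings with
\begin{equation}\label{few}
m(\gamma)\le l^{-2}-\kappa/2 .
\end{equation}

Suppose that $(\mcM,\gamma)$ satisfies \eqref{few} and has the $k$-extension
property. Let $d_i(x)=\PP_y(y\in A_i,\ y+x\in A_i)$, and let $A_j$ be a largest
class. Then $\EE d_j=\alpha_j^2\ge l^{-2}$, while
$\EE_xd_{\gamma(x)}(x)=m(\gamma)$. So for some $i\ne j$ the function $g=d_j-d_i$ has
$\EE|g|\ge\kappa/(2l)$. Also $\EE g\ge0$, and
$\sum_\xi|\widehat g(\xi)|\le\alpha_i+\alpha_j\le1$. Put $G=g+g^2$ and
$\eta=(\kappa/(2l))^2$. Then
\[
\EE G\ge\eta,\qquad\sum_\xi|\widehat G(\xi)|\le2,\qquad G\le2\max(g,0).
\]

A nonzero functional vanishes on $k-1$ independent uniform vectors with probability
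$2^{1-k}$. So there is a subspace $U$ of dimension less than $k$ with
$\sum_{0\ne\xi\in U^\perp}|\widehat G(\xi)|\le2^{2-k}$. Take $k$ so large that
$2^{2-k}\le\eta/2$. Then $G$ has average at least $\eta/2$ on every coset of $U$. By
the extension property, some coset other than $U$ lies inside $A_j$. It contains a
point $x$ with $g(x)\ge\eta/4$. For large $n$, changing the colour of $x$ from $j$
to $i$ increases the number of non-monochromatic lines through $x$ by at least
$\eta N/9$. Call a colouring {\em improvable at} $x$ if such an increase can be made
by recolouring $x$ alone.

Fix $x$, and divide $\mbC_n$ into classes according to the relationships on the
lines that avoid $x$. Consider a class containing a model of $\varphi_k$, with
colouring $\gamma$. By Lemma~\ref{rigid}, every colouring of every member of the
class agrees with $\gamma$ outside $x$, up to permutation. So the class is a union
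$\mathbf E_1\cup\cdots\cup\mathbf E_l$, where $\mathbf E_i$ consists of the members
coloured by $\gamma$ with the colour of $x$ changed to $i$. Here
$|\mathbf E_i|=2^{wn_i}$, where $n_i$ is the resulting number of non-monochromatic
lines through $x$. The members having a colouring that is improvable at $x$ thus
form a proportion at most $l\,2^{-\eta N/9}$ of the class.

Summing over the classes and over $x$, the proportion of members of $\mbC_n$ that
satisfy $\varphi_k$ is at most $o(1)+lN2^{-\eta N/9}$, which tends to $0$. \qed

\end{document}
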